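\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dA}{\dim_{\mathrm{A}}}
\newcommand{\dP}{\dim_{\mathrm{P}}}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\dB}{\overline{\dim}_{\mathrm{B}}}

\title{Besicovitch sets, porosity, \\ and flat weak tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Assouad dimension form of the Kakeya conjecture asserts only that Besicovitch sets are not porous, and it appears to be much weaker than the other forms. We show that it costs just one ambient dimension to recover the packing and upper Minkowski dimension forms: the Assouad form in $\R^{n+1}$ implies both of them in $\R^n$. Taken over all dimensions, the three forms are therefore equivalent. They are also equivalent to the purely qualitative assertion that every compact Besicovitch set has a weak tangent which is not contained in a hyperplane. The main ingredient is an unconditional result on translates: a bounded set $K\subseteq\R^n$ has upper box dimension less than $n$ if and only if some compact porous subset of $\R^n\times[0,1]$ contains a translate of $K$ in every horizontal slice.
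\end{abstract}

\section{Introduction}

\subsection{Porosity and weak tangents}

A set may be small on average and yet look solid at a few exceptional places and scales. Box dimension measures the average size, while Assouad dimension is determined by the exceptions. In this paper we give a way of exchanging the first kind of smallness for the second, and apply it to the Kakeya problem.

We write $B(x,r)$ for the closed ball with centre $x$ and radius $r$, and $N_r(E)$ for the least number of sets of diameter at most $r$ needed to cover a bounded set $E\subseteq\R^n$. The \emph{upper box} (or \emph{upper Minkowski}) \emph{dimension} of $E$ is
\[
\dB E=\limsup_{r\to0}\frac{\log N_r(E)}{-\log r}.
\]
The \emph{packing dimension} $\dP F$ of an arbitrary set $F$ is the infimum of $\sup_i\dB E_i$ over all countable covers of $F$ by bounded sets $E_i$. The \emph{Assouad dimension} $\dA F$ is the infimum of those $s\geq0$ for which there is a constant $C$ with
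\[
N_r\big(F\cap B(x,R)\big)\leq C\,(R/r)^s\qquad\text{for all }x\in F\text{ and }0<r<R.
\]
Writing $\dH$ for Hausdorff dimension, every bounded set satisfies
\begin{equation}\label{chain}
\dH F\ \leq\ \dP F\ \leq\ \dB F\ \leq\ \dA F.
\end{equation}
Upper box and Assouad dimension are stable under finite unions and closures, and are preserved by bi-Lipschitz maps. These facts can be found in \cite{falconer, book}.

Having less than full Assouad dimension is a simple geometric condition. A set $F\subseteq\R^n$ is \emph{porous} if there is $c>0$ such that every ball, of any radius $r$, contains a ball of radius $cr$ which misses $F$. Porosity can be detected by magnifying the set, an approach which goes back to Furstenberg \cite{furstenberg}.

\begin{defn}
A compact set $E$ is a \emph{weak tangent} of a compact set $F\subseteq\R^n$ if there are $x_i\in F$ and $r_i\to0$ such that $r_i^{-1}(F-x_i)\cap B(0,1)$ converges to $E$ in the Hausdorff metric.
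\end{defn}

\begin{prop}\label{porous}
For a non-empty compact set $F\subseteq\R^n$, the following are equivalent:
\begin{enumerate}
\item $\dA F<n$;
\item $F$ is porous;
\item $B(0,1)$ is not a weak tangent of $F$;
\item $F$ is contained in an Ahlfors $t$-regular set for some $t<n$.
\end{enumerate}
\end{prop}

The equivalence of the first two conditions is \cite[Theorem 5.2]{luukkainen}. For the third see \cite[Theorem 2.4]{patches}, and for the fourth see \cite{jjkrrs}. We will also meet the following much stronger property.

\begin{defn}\label{flatdef}
Let $A\geq2$ and $d\geq1$ be integers. A compact set $F\subseteq\R^n$ is \emph{flat of order $A$ and codimension $d$} if there is $r_0>0$ with the following property: for all $x\in F$ and $0<r<r_0$, the set $F\cap B(x,r)$ lies within distance $r^A$ of some affine subspace of dimension $n-d$.
\end{defn}

After magnification by $r^{-1}$ the error in this definition is $r^{A-1}$, which tends to zero. Passing to a convergent subsequence of the magnified subspaces, we see that \emph{every} weak tangent of such a set lies in a subspace of dimension $n-d$.

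\section{Results}

\subsection{Besicovitch sets}

A \emph{Besicovitch set} is a subset of $\R^n$, $n\geq2$, which contains a unit line segment in every direction. Each notion of dimension in \eqref{chain} gives a form of the Kakeya conjecture.

\begin{conj}[Kakeya]\label{kakeya}
Let $\dim$ be one of $\dH$, $\dP$, $\dB$, $\dA$. Then every compact Besicovitch set $K\subseteq\R^n$ satisfies $\dim K=n$.
\end{conj}

All four forms hold for $n=2$ by a theorem of Davies \cite{davies}. For $n=3$, Wang and Zahl first proved the Assouad form \cite{wz1} and later the Hausdorff form \cite{wz2}. A proof of the Hausdorff form for $n=4$ has recently been announced \cite{openai}. For $n\geq5$ only partial results are available in the literature; see, for example, \cite{katztao}.

It is natural to ask how these statements are related. Keleti and M\'ath\'e \cite{keletimathe} proved that several variants of the Hausdorff form are equivalent, including those for compact and for arbitrary sets, and those for segments and for whole lines. The Assouad form seems to be of a different nature. By Proposition \ref{porous} it only asks for the existence of balls in which $K$ is nearly dense, with no control on how many there are or where they lie. Its variant for half-lines is known in all dimensions, by a short argument of Fraser, Olson and Robinson \cite{for}. It has accordingly been regarded as a potentially easier problem; see \cite[Section 11.2]{book}.

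As far as we know, the only implications previously known between the Assouad form and the others were those given by \eqref{chain}. Our main result goes in the opposite direction. No measurability or boundedness is assumed of the given set.

\begin{thm}\label{main}
Suppose that $\R^n$ contains a Besicovitch set of packing dimension $s<n$. Let $k\geq1$ be an integer, and let $0<\kappa\leq k$ satisfy
\[
\kappa<\frac{(n-s)^2}{4n}.
\]
Then $\R^{n+k}$ contains a compact Besicovitch set of Assouad dimension at most $n+k-\kappa$.
\end{thm}

The proof is in Section \ref{mainproof}. The case $k=1$ already gives the following.

\begin{cor}\label{onemore}
If no compact Besicovitch set in $\R^{n+1}$ is porous, then every Besicovitch set in $\R^n$ has packing dimension $n$. More generally, if $0\leq\eta<1$ and every compact Besicovitch set in $\R^{n+1}$ has Assouad dimension at least $n+1-\eta$, then every Besicovitch set in $\R^n$ has packing dimension at least $n-2\sqrt{n\eta}$.
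\end{cor}

\begin{proof}
If some Besicovitch set in $\R^n$ has packing dimension $s<n-2\sqrt{n\eta}$, then Theorem \ref{main} applies with $k=1$ and some $\kappa>\eta$, which contradicts the hypothesis. The first assertion is the case $\eta=0$, by Proposition \ref{porous}.
\end{proof}

If more coordinates may be added, then a single counterexample gives rise to counterexamples with a very rigid local structure.

\begin{thm}\label{flat}
Suppose that, for some $n\geq2$, there is a Besicovitch set in $\R^n$ of packing dimension less than $n$.
\begin{enumerate}
\item There is $c>0$ such that, for all sufficiently large $N$, the space $\R^N$ contains a compact Besicovitch set of Assouad dimension at most $(1-c)N$.
\item For all integers $A\geq2$ and $d\geq1$, there are an integer $N$ and a compact Besicovitch set in $\R^N$ which is flat of order $A$ and codimension $d$.
\end{enumerate}
\end{thm}

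The proof is in Section \ref{flatproof}. The second part is reminiscent of the `planiness' introduced by Katz, {\L}aba and Tao \cite{klt} and exploited by Katz and Zahl \cite{katzzahl}, which says that most of the segments through a typical point lie close to a common plane. Here the whole set is close to a plane, at every point and every small scale.

We can now list some equivalent forms of the conjecture.

\begin{cor}\label{equivalent}
The following statements are equivalent.
\begin{enumerate}
\item For all $n\geq2$, every Besicovitch set in $\R^n$ has packing dimension $n$.
\item For all $n\geq2$, every compact Besicovitch set in $\R^n$ has upper box dimension $n$.
\item For all $n\geq2$, every compact Besicovitch set in $\R^n$ has Assouad dimension $n$.
\item For all $n\geq2$, no Ahlfors regular subset of $\R^n$ of dimension less than $n$ contains a compact Besicovitch set.
\item For every $\varepsilon>0$, there are infinitely many $n$ for which every compact Besicovitch set in $\R^n$ has Assouad dimension at least $(1-\varepsilon)n$.
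\item For all $n\geq2$, every compact Besicovitch set in $\R^n$ has a weak tangent which is not contained in a hyperplane.
\item There are integers $A\geq2$ and $d\geq1$ such that no compact Besicovitch set, in any Euclidean space, is flat of order $A$ and codimension $d$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{chain}, (1) implies (2) and (2) implies (3). By Proposition \ref{porous}, (3) is equivalent to (4) and implies (6). Clearly (3) implies (5), and (6) implies (7) by the observation following Definition \ref{flatdef}. Finally, if (1) fails, then the two parts of Theorem \ref{flat} show that (5) and (7) both fail.
\end{proof}

\begin{rem}
These results determine how strong the Assouad form of Conjecture \ref{kakeya} is, but they do not prove the conjecture in any new dimension. Nor do we show that the Assouad form implies the Hausdorff form. Our construction needs a set which is small at \emph{every} sufficiently fine scale, and small Hausdorff dimension does not supply this.
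\end{rem}

\subsection{Translates in every slice}

The results above rest on a statement which has nothing to do with line segments. Given $F\subseteq\R^n\times[0,1]^k$ and $u\in[0,1]^k$, we call
\[
F_u=\{p\in\R^n\ :\ (p,u)\in F\}
\]
a \emph{horizontal slice} of $F$. Suppose that every horizontal slice is required to contain a translate of a given set $K$. How small can $F$ be? The obvious candidate $K\times[0,1]^k$ is porous only when $K$ is. By choosing the translates with care, one can do much better.

\begin{thm}\label{slices}
Let $K\subseteq\R^n$ be non-empty and bounded with $\dB K=s<n$. Let $k\geq1$ be an integer, and let $0<\kappa\leq k$ satisfy $\kappa<(n-s)^2/(4n)$. Then there is a compact set $F\subseteq\R^n\times[0,1]^k$ with
\[
\dA F\leq n+k-\kappa
\]
such that $F_u$ contains a translate of $K$ for every $u\in[0,1]^k$.
\end{thm}

The proof is in Section \ref{slicesproof}. The assumption on the upper box dimension is exactly the right one.

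\begin{cor}\label{characterisation}
A non-empty bounded set $K\subseteq\R^n$ satisfies $\dB K<n$ if and only if there is a compact porous set $F\subseteq\R^n\times[0,1]$ which contains a translate of $K$ in every horizontal slice.
\end{cor}

\begin{proof}
One direction follows from Theorem \ref{slices} and Proposition \ref{porous}. For the other, consider the slices at heights $0,2r,4r,\dots$ in $[0,1]$. There are at least $1/(2r)$ of them, and a set of diameter $r$ meets at most one. Hence $N_r(F)\geq N_r(K)/(2r)$, and so $1+\dB K\leq\dB F\leq\dA F<n+1$.
\end{proof}

\begin{example}
The set $K=\{0\}\cup\{1/j:j\in\mathbb{N}\}$ has box dimension $1/2$ and Assouad dimension $1$. Theorem \ref{slices} gives a compact set $F\subseteq\R\times[0,1]$ with $\dA F\leq2-1/17$ which contains a translate of $K$ at every height.
\end{example}

In this example the translation cannot be a Lipschitz function of the height, since $F$ would then contain a bi-Lipschitz copy of $K\times[0,1]$, which has Assouad dimension $2$. Our translations will be random, and H\"older continuous with a small exponent. They move the dense parts of neighbouring slices so far apart that no ball sees more than a bounded number of them.

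\section{Remaining proofs}

\subsection{Random translates}

Let $\Sigma=\{0,1\}^{\mathbb{N}}$ with the product topology. For a finite or infinite word $w$, we write $w|_i$ for the word formed by its first $i$ symbols, and $|w|$ for its length. A \emph{cylinder of length $i$} is the set of all $\sigma\in\Sigma$ with a prescribed value of $\sigma|_i$.

The next proposition is the heart of the paper. Its proof uses a union bound over $Q$-tuples to obtain a multiplicity estimate valid in all balls at once. This device is familiar from Kaufman's uniform dimension theorem for Brownian motion \cite{kaufman}.

\begin{prop}\label{key}
Let $K\subseteq\R^n$ be non-empty and compact with $\dB K<s<n$. Let $\kappa>0$ be such that
\[
\gamma:=n-s-2\sqrt{\kappa n}>0,
\]
and let $Q>n/\gamma$ be an integer. Then there are a continuous map $\phi:\Sigma\to\R^n$ and an integer $j_0$ such that, for all integers $j\geq j_0$ and all $x\in\R^n$, the set
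\begin{equation}\label{hitting}
\big\{\sigma\in\Sigma\ :\ (K+\phi(\sigma))\cap B(x,2^{-j})\neq\emptyset\big\}
\end{equation}
meets fewer than $Q$ cylinders of length $\lfloor\kappa j\rfloor$.
\end{prop}

\begin{proof}
Put $\alpha=\sqrt{\kappa/n}$ and $\rho=2^{-\alpha/\kappa}$. Since $\gamma>0$ we have $\alpha<1/2$. Also $\alpha n=\kappa/\alpha=\sqrt{\kappa n}$, so that
\begin{equation}\label{gamma}
\gamma=n-s-\alpha n-\kappa/\alpha.
\end{equation}
Let $X_w$, indexed by the non-empty finite binary words, be independent random vectors uniformly distributed on $[0,1]^n$. For a finite word $w$ and for $\sigma\in\Sigma$, set
\[
\phi_w=\sum_{i=1}^{|w|}\rho^iX_{w|_i}\qquad\text{and}\qquad\phi(\sigma)=\sum_{i=1}^{\infty}\rho^iX_{\sigma|_i}.
\]
With $C_0=\sqrt{n}\,\rho/(1-\rho)$, every realisation satisfies
\begin{equation}\label{tail}
|\phi(\sigma)|\leq C_0\qquad\text{and}\qquad|\phi(\sigma)-\phi_{\sigma|_l}|\leq C_0\rho^l
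\end{equation}
for all $\sigma\in\Sigma$ and $l\geq1$. In particular $\phi$ is continuous. Below, $C_1,C_2,C_3$ denote constants which do not depend on $j$.

Fix an integer $j\geq1/\kappa$, and write
\[
r=2^{-j},\qquad\lambda=\lfloor\kappa j\rfloor,\qquad l=\lceil\kappa j/\alpha\rceil.
\]
Then $1\leq\lambda\leq l$, and
\begin{equation}\label{sizes}
\rho^l\leq r,\qquad\rho^\lambda\geq2^{-\alpha j},\qquad2^l\leq2\cdot2^{\kappa j/\alpha}.
\end{equation}
Let $W$ be the closed $(C_0+1)$-neighbourhood of $K$. Choose a deterministic set $Z_j$ of at most $C_12^{nj}$ points such that every point of $W$ is within distance $r$ of $Z_j$. For $z\in Z_j$, let $U_z$ be the closed $(C_0+2)r$-neighbourhood of $z-K$. Since $\dB K<s$, its Lebesgue measure satisfies
\begin{equation}\label{volume}
\mathcal{L}^n(U_z)\leq C_22^{-(n-s)j}.
\end{equation}

Call a $Q$-tuple $(w_1,\dots,w_Q)$ of words of length $l$ \emph{separated} if the prefixes $w_1|_\lambda,\dots,w_Q|_\lambda$ are pairwise distinct. Let $\mathcal{E}_j$ be the event that there are $z\in Z_j$ and a separated $Q$-tuple with $\phi_{w_q}\in U_z$ for all $q=1,\dots,Q$.

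We first check that the conclusion holds at level $j$ whenever $\mathcal{E}_j$ does not occur. Suppose that, for some $x$, the set \eqref{hitting} contains sequences $\sigma_1,\dots,\sigma_Q$ lying in distinct cylinders of length $\lambda$. Then $x\in W$ by \eqref{tail}, so there is $z\in Z_j$ with $|z-x|\leq r$. For each $q$ there is $y_q\in K$ with $|y_q+\phi(\sigma_q)-x|\leq r$. Put $w_q=\sigma_q|_l$. By \eqref{tail} and \eqref{sizes},
\[
|\phi_{w_q}-(z-y_q)|\leq(C_0+2)r.
\]
Thus $\phi_{w_q}\in U_z$ for every $q$, and $\mathcal{E}_j$ occurs.

It remains to estimate the probability of $\mathcal{E}_j$. Fix $z$ and a separated $Q$-tuple, and condition on all the vectors $X_w$ with $|w|\neq\lambda$. Each $\phi_{w_q}$ is then the sum of a constant and $\rho^\lambda X_{w_q|_\lambda}$. Because the tuple is separated, these $Q$ vectors are conditionally independent, and each is uniformly distributed on a cube of side $\rho^\lambda$. It follows from \eqref{sizes} and \eqref{volume} that
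\[
\mathbb{P}\big(\phi_{w_q}\in U_z\text{ for all }q\big)\leq\big(\rho^{-\lambda n}\mathcal{L}^n(U_z)\big)^Q\leq\big(C_22^{(\alpha n-n+s)j}\big)^Q.
\]
There are at most $2^{lQ}$ tuples. Summing over these and over $z$, and using \eqref{gamma} and \eqref{sizes}, we obtain
\[
\mathbb{P}(\mathcal{E}_j)\leq C_12^{nj}\big(2\cdot2^{\kappa j/\alpha}\cdot C_22^{(\alpha n-n+s)j}\big)^Q=C_32^{(n-\gamma Q)j}.
\]
This is summable in $j$ because $Q>n/\gamma$. By the Borel--Cantelli lemma, almost surely only finitely many of the events $\mathcal{E}_j$ occur. Any such realisation of $\phi$ has the required property.
\end{proof}

Note that the conclusion of Proposition \ref{key} is unaffected if a fixed vector is added to $\phi$.

\subsection{Proof of Theorem \ref{slices}: translates in every slice}\label{slicesproof}

Replacing $K$ by its closure, we may assume that it is compact. Since $2\sqrt{\kappa n}<n-s$, we can choose $s'>s$ with $n-s'-2\sqrt{\kappa n}>0$. Let $\phi$ and $Q$ be given by Proposition \ref{key}, applied with $s'$ in place of $s$, and write $\lambda_j=\lfloor\kappa j\rfloor$. There are only finitely many cylinders of length at most $\lambda_{j_0}$. So, after increasing $Q$, we may assume that \eqref{hitting} meets at most $Q$ cylinders of length $\lambda_j$ for \emph{all} $j\geq0$ and all $x$.

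We let the translation applied at height $u$ depend on a selection of the binary digits of $u$. Let $\Omega=(\{0,1\}^k)^{\mathbb{N}}$, and for $\omega=(\omega_1,\omega_2,\dots)\in\Omega$ put
\[
u(\omega)=\sum_{j=1}^\infty2^{-j}\omega_j.
\]
This is a continuous map of $\Omega$ onto $[0,1]^k$. Since $0<\kappa\leq k$, the differences $\lambda_j-\lambda_{j-1}$ lie in $\{0,\dots,k\}$. Call the first $\lambda_j-\lambda_{j-1}$ coordinates of $\omega_j$ \emph{marked}, and let $\ell(\omega)\in\Sigma$ be the sequence obtained by listing the marked coordinates of $\omega_1,\omega_2,\dots$ in order. The map $\ell$ is continuous, and $\ell(\omega)|_{\lambda_j}$ consists precisely of the marked coordinates of $\omega_1,\dots,\omega_j$. Define
\[
F=\Big\{\big(y+\phi(\ell(\omega)),\,u(\omega)\big)\ :\ y\in K,\ \omega\in\Omega\Big\}.
\]
This set is a continuous image of $K\times\Omega$, so it is compact. Each of its horizontal slices contains a translate of $K$.

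To estimate its Assouad dimension, fix integers $0\leq i<j$. Any ball of radius $2^{-i}$ in $\R^{n+k}$ lies in a product $P\times U$, where $P\subseteq\R^n$ and $U\subseteq\R^k$ are balls of radius $2^{-i}$. Cover $P$ by at most $C2^{n(j-i)}$ balls of radius $2^{-j}$, where $C$ depends only on $n$, and let $P'$ be one of them. We count the possible prefixes $(\omega_1,\dots,\omega_j)$ of those $\omega$ which give rise to a point of $F\cap(P'\times U)$.
\begin{itemize}
\item The ball $U$ meets at most $4^k$ closed dyadic cubes of side $2^{-i}$. So there are at most $4^k$ possibilities for $(\omega_1,\dots,\omega_i)$.
\item The set $K+\phi(\ell(\omega))$ meets $P'$. So there are at most $Q$ possibilities for the marked coordinates of $\omega_1,\dots,\omega_j$.
\item The vectors $\omega_{i+1},\dots,\omega_j$ have $k(j-i)-(\lambda_j-\lambda_i)$ unmarked coordinates in total, and this number is at most $(k-\kappa)(j-i)+1$.
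\end{itemize}
There are therefore at most $2\cdot4^kQ\,2^{(k-\kappa)(j-i)}$ such prefixes, and each confines $u(\omega)$ to a cube of side $2^{-j}$. Summing over $P'$, we find that $F\cap(P\times U)$ is covered by at most
\[
2\cdot4^kCQ\,2^{(n+k-\kappa)(j-i)}
\]
sets of diameter at most $(2+\sqrt{k})2^{-j}$. The constants do not depend on $i$, $j$ or the ball, and $F$ is bounded. Hence $\dA F\leq n+k-\kappa$. \qed

\subsection{Besicovitch sets}

\subsubsection{Three elementary lemmas}

The first two lemmas are standard reductions, which we include for completeness.

\begin{lma}\label{open}
Let $E\subseteq\R^N$ be a compact set containing a unit segment in each direction from a non-empty open subset of $S^{N-1}$. Then some finite union of pairwise disjoint isometric copies of $E$ is a Besicovitch set.
\end{lma}

\begin{proof}
By compactness, finitely many rotations of the open set cover $S^{N-1}$. Apply the same rotations to $E$, and translate the resulting sets until they are disjoint.
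\end{proof}

\begin{lma}\label{baire}
If $\R^n$ contains a Besicovitch set of packing dimension less than $s$, then it contains a compact Besicovitch set of upper box dimension less than $s$.
\end{lma}

\begin{proof}
Cover the given set by countably many bounded sets $E_i$ with $\dB E_i<s$. Taking closures, we may assume that they are compact. For integers $i,m\geq1$, let $D_{i,m}$ be the set of $e\in S^{n-1}$ such that $E_i$ contains a segment of length $1/m$ in direction $e$. This set is closed because $E_i$ is compact.

Each unit segment in the Besicovitch set is covered by the $E_i$. By Baire's theorem, one of them contains a non-degenerate subsegment of it. Thus the sets $D_{i,m}$ cover $S^{n-1}$, and by Baire's theorem again one of them has non-empty interior. Now apply Lemma \ref{open} to the corresponding dilate $mE_i$.
\end{proof}

The third lemma explains why translates in every slice are useful: tilting the slices produces the new directions. Let $H=\{p\in\R^n:p_n>0\}$, where $p_n$ is the last coordinate of $p$, and define
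\[
\Psi:H\times\R^k\to H\times\R^k,\qquad\Psi(p,u)=(p,\,p_nu).
\]
This map is a diffeomorphism, so it is bi-Lipschitz on compact sets.

\begin{lma}\label{tilt}
Let $K\subseteq\R^n$ be a Besicovitch set, and let $F\subseteq H\times[0,1]^k$ be a compact set which contains a translate of $K$ in every horizontal slice. Then some finite union of pairwise disjoint isometric copies of $\Psi(F)$ is a Besicovitch set in $\R^{n+k}$.
\end{lma}

\begin{proof}
Consider a unit vector $(v,z)\in\R^n\times\R^k$ with $v_n>0$ and $u:=z/v_n\in(0,1)^k$. Such vectors form a non-empty open subset of $S^{n+k-1}$. The slice $F_u$ is a Besicovitch set and $0<|v|\leq1$, so there is $p$ with $p+tv\in F_u$ for all $t\in[0,1]$. Then $\Psi(F)$ contains the points
\[
\Psi(p+tv,u)=(p,p_nu)+t(v,z),\qquad t\in[0,1],
\]
which form a unit segment in direction $(v,z)$. The result follows from Lemma \ref{open}.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}: from packing dimension to Assouad dimension}\label{mainproof}

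Choose $s'\in(s,n)$ so close to $s$ that $\kappa<(n-s')^2/(4n)$. By Lemma \ref{baire} there is a compact Besicovitch set $K\subseteq\R^n$ with $\dB K<s'$. Theorem \ref{slices} then gives a compact set $F\subseteq\R^n\times[0,1]^k$ with $\dA F\leq n+k-\kappa$ which contains a translate of $K$ in every horizontal slice. After a translation in the $p_n$ direction we may assume that $F\subseteq H\times[0,1]^k$.

Let $B$ be the compact Besicovitch set provided by Lemma \ref{tilt}. Assouad dimension is finitely stable and bi-Lipschitz invariant, so
\[
\dA B=\dA\Psi(F)=\dA F\leq n+k-\kappa. \tag*{\qed}
\]

\subsubsection{Proof of Theorem \ref{flat}: flat Besicovitch sets}\label{flatproof}

By Lemma \ref{baire} there are $s<n$ and a compact Besicovitch set $K\subseteq\R^n$ with $\dB K<s$. For each integer $L\geq1$, the Cartesian power $K^L\subseteq\R^{nL}$ satisfies
\[
\dB K^L\leq L\,\dB K<sL.
\]
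It is also a Besicovitch set. Indeed, any unit vector in $\R^{nL}$ can be written as $(c_1e_1,\dots,c_Le_L)$ with $c_i\in[0,1]$ and $e_i\in S^{n-1}$. If $K$ contains the segments $x_i+[0,1]e_i$, then $K^L$ contains $(x_1+tc_1e_1,\dots,x_L+tc_Le_L)$ for all $t\in[0,1]$. Put
\[
\kappa_0=\min\Big\{1,\ \frac{(n-s)^2}{16n}\Big\}.
\]

For part (1), let $N\geq n+1$, and put $L=\lfloor N/(n+1)\rfloor$ and $k=N-nL$. Then
\[
\kappa_0L\leq L\leq k\qquad\text{and}\qquad\kappa_0L<\frac{(nL-sL)^2}{4nL}.
\]
Applying Theorem \ref{main} to $K^L$ gives a compact Besicovitch set in $\R^N$ of Assouad dimension at most $N-\kappa_0L$. Since $L\geq N/(2n+2)$, we may take $c=\kappa_0/(2n+2)$.

For part (2), the point is that the multiplicity bound in Proposition \ref{key} does not grow with $L$. Fix an integer $Q>2n/(n-s)$ and let $k=Q+d$. Choose $L$ so large that
\[
\kappa:=\kappa_0L\geq k(A+1),
\]
and write $m=nL$. We apply Proposition \ref{key} to $K^L\subseteq\R^m$, with $sL$ in place of $s$. The relevant exponent is
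\[
\gamma=m-sL-2\sqrt{\kappa m}=L\big(n-s-2\sqrt{\kappa_0n}\big)\geq\frac{L(n-s)}{2},
\]
so $Q>m/\gamma$, as required. Let $\phi$ and $j_0$ be the resulting map and integer. Adding a fixed vector to $\phi$, we may assume that there is $T\geq1$ such that $1\leq p_m\leq T$ whenever $p\in K^L+\phi(\sigma)$ and $\sigma\in\Sigma$.

This time we use every binary digit of the height. Define $u:\Sigma\to[0,1]^k$ by
\[
u(\sigma)=\sum_{i=1}^\infty2^{-i}\big(\sigma_{(i-1)k+1},\dots,\sigma_{ik}\big).
\]
This map is continuous and surjective. Since $\lfloor\kappa j\rfloor\geq k(A+1)j$, any two sequences $\sigma,\sigma'$ in the same cylinder of length $\lfloor\kappa j\rfloor$ satisfy
\begin{equation}\label{close}
|u(\sigma)-u(\sigma')|\leq\sqrt{k}\,2^{-(A+1)j}.
\end{equation}
The set
\[
F=\big\{(y+\phi(\sigma),\,u(\sigma))\ :\ y\in K^L,\ \sigma\in\Sigma\big\}
\]
satisfies the assumptions of Lemma \ref{tilt}, with $m$ in place of $n$.

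We claim that $\Psi(F)\subseteq\R^{m+k}$ is flat of order $A$ and codimension $d$. Let $x=(x',x'')\in\R^m\times\R^k$ be a point of $\Psi(F)$, and let $2^{-j-1}<r\leq2^{-j}$ with $j\geq j_0$. Every point of $\Psi(F)\cap B(x,r)$ has the form $(p,p_mu(\sigma))$ with
\[
p\in\big(K^L+\phi(\sigma)\big)\cap B(x',2^{-j}).
\]
By Proposition \ref{key}, the sequences $\sigma$ which occur here lie in fewer than $Q$ cylinders of length $\lfloor\kappa j\rfloor$. Pick one sequence from each of these cylinders, and let $V\subseteq\R^k$ be a linear subspace of dimension $Q$ containing their images under $u$. By \eqref{close}, every point of $\Psi(F)\cap B(x,r)$ is within distance
\[
T\sqrt{k}\,2^{-(A+1)j}\leq T\sqrt{k}\,(2r)^{A+1}
\]
of $\R^m\times V$. This subspace has codimension $k-Q=d$, and the right-hand side is less than $r^A$ once $r$ is below a threshold independent of $x$. This proves the claim.

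Finally, let $B\subseteq\R^{m+k}$ be the Besicovitch set given by Lemma \ref{tilt}. It consists of finitely many disjoint compact copies of $\Psi(F)$, so every sufficiently small ball meets at most one of them. Hence $B$ is also flat of order $A$ and codimension $d$. \qed

\begin{thebibliography}{99}

\bibitem{davies}
R.~O.~Davies, Some remarks on the Kakeya problem, \emph{Proc. Cambridge Philos. Soc.} \textbf{69} (1971), 417--421.

\bibitem{falconer}
K.~J.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 3rd ed., Wiley, 2014.

\bibitem{book}
J.~M.~Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge Tracts in Mathematics 222, Cambridge University Press, 2020.

\bibitem{for}
J.~M.~Fraser, E.~J.~Olson and J.~C.~Robinson, Some results in support of the Kakeya conjecture, \emph{Real Anal. Exchange} \textbf{42} (2017).

\bibitem{patches}
J.~M.~Fraser and H.~Yu, Arithmetic patches, weak tangents, and dimension, \emph{Bull. Lond. Math. Soc.} \textbf{50} (2018), 85--95.

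\bibitem{furstenberg}
H.~Furstenberg, Ergodic fractal measures and dimension conservation, \emph{Ergodic Theory Dynam. Systems} \textbf{28} (2008), 405--422.

\bibitem{jjkrrs}
E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, A.~K\"aenm\"aki, T.~Rajala, S.~Rogovin and V.~Suomala, Packing dimension and Ahlfors regularity of porous sets in metric spaces, \emph{Math. Z.} \textbf{266} (2010), 83--105.

\bibitem{klt}
N.~H.~Katz, I.~{\L}aba and T.~Tao, An improved bound on the Minkowski dimension of Besicovitch sets in $\R^3$, \emph{Ann. of Math.} \textbf{152} (2000), 383--446.

\bibitem{katztao}
N.~H.~Katz and T.~Tao, New bounds for Kakeya problems, \emph{J. Anal. Math.} \textbf{87} (2002), 231--263.

\bibitem{katzzahl}
N.~H.~Katz and J.~Zahl, A Kakeya maximal function estimate in four dimensions using planebrushes, \emph{Rev. Mat. Iberoam.} \textbf{37} (2021), 317--359.

\bibitem{kaufman}
R.~Kaufman, Une propri\'et\'e m\'etrique du mouvement brownien, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{268} (1969), 727--728.

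\bibitem{keletimathe}
T.~Keleti and A.~M\'ath\'e, Equivalences between different forms of the Kakeya conjecture and duality of Hausdorff and packing dimensions for additive complements, preprint, 2022.

\bibitem{luukkainen}
J.~Luukkainen, Assouad dimension: antifractal metrization, porous sets, and homogeneous measures, \emph{J. Korean Math. Soc.} \textbf{35} (1998), 23--76.

\bibitem{openai}
OpenAI, Every four-dimensional Kakeya set has full Hausdorff dimension, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{wz1}
H.~Wang and J.~Zahl, The Assouad dimension of Kakeya sets in $\R^3$, arXiv:2401.12337.

\bibitem{wz2}
H.~Wang and J.~Zahl, Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions, arXiv:2502.17655.

\end{thebibliography}

\end{document}
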